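\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}

\begin{document}

\title[The growth threshold for fiber functors]{On the growth threshold for
fiber functors on semisimple symmetric tensor categories in positive characteristic}
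\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a semisimple symmetric tensor category in characteristic $p$ admits
a fiber functor to the Verlinde category $\Ver_p$ as soon as it is generated by
objects whose $N$-th tensor powers have length at most $(N!)^c$ for some $c<1$
and infinitely many $N$. This was known for $c<1/2$, and it is false for every $c>1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\kk$ be an algebraically closed field of characteristic $p>0$. A
\emph{pre-Tannakian category} is an essentially small $\kk$-linear abelian rigid
symmetric monoidal category with finite dimensional morphism spaces, objects of
finite length, and $\End(\be)=\kk$. We write $\ell(X)$ for the length of $X$.
An object $X$ has \emph{moderate growth} if $\ell(X^{\ot N})$ is bounded by an
exponential function of $N$. A semisimple pre-Tannakian category is
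\emph{generated} by a family $\X$ of objects if all its objects arise from $\X$
by taking duals, tensor products, direct sums and direct summands.

The Verlinde category $\Ver_p$ is the semisimplification of the category of
representations of the cyclic group $C_p$. By a \emph{fiber functor} we mean a
$\kk$-linear exact symmetric tensor functor to $\Ver_p$.

\subsection{}
Ostrik \cite[Theorem 1.5]{O} proved that a semisimple pre-Tannakian category
with finitely many simple objects has a fiber functor. This is a counterpart of
Deligne's theorem \cite{D1} in characteristic zero. Coulembier, Etingof and
Ostrik replaced finiteness by a growth condition. The semisimple case of their
result is as follows.

\begin{theorem}[\cite{CEO1} Theorem 1.1]\label{ceo}
A semisimple pre-Tannakian category admits a fiber functor if and only if all
its objects have moderate growth.
\end{theorem}

For categories which are not semisimple one needs the larger targets
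$\Ver_{p^n}$ of \cite{BEO}. The case of finite categories was settled recently
in \cite{CF} and \cite{OA}. Those categories have moderate growth as well.

Here we keep semisimplicity and ask how fast the generators may be allowed to
grow. It is known that $X$ has moderate growth provided that
\begin{equation}\label{old}
\dim\End(X^{\ot n})<n!\quad\text{for some }n,
\end{equation}
see \cite[Section 4]{CEO1} or Section \ref{growth} below. Thus Theorem \ref{ceo}
applies when the generators satisfy $\ell(X^{\ot N})\le (N!)^c$ for large $N$,
with $c<1/2$. In characteristic zero the exponent $1/2$ cannot be improved:
Deligne's category $\Rep(GL_t)$, $t\notin\mathbb Z$, is semisimple and is not of
moderate growth, and its generator has $\dim\End(X^{\ot N})=N!$ and
$\ell(X^{\ot N})=(N!)^{1/2+o(1)}$, see \cite{D2}.

\subsection{}
Our main result shows that in positive characteristic the critical exponent is
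twice as large.

\begin{theorem}\label{main}
Let $\C$ be a semisimple pre-Tannakian category generated by a family $\X$.
The following conditions are equivalent:

(i) $\C$ admits a fiber functor $F:\C\to\Ver_p$;

(ii) for every $X\in\X$ there are a power $q$ of $p$ and an integer $n\ge1$ such that
\begin{equation}\label{new}
\dim\End(X^{\ot qn})<(n!)^{2q-1};
\end{equation}

(iii) for every $X\in\X$ there are infinitely many $N$ such that
$$\ell(X^{\ot N})\le\left(\frac{N}{5p\log N}\right)^N.$$

Moreover, in this case \eqref{new} implies that $\ell(F(X))$ is bounded by a
constant depending only on $p,q,n$.
\end{theorem}

Criterion \eqref{old} is the case $q=1$ of \eqref{new}. The last assertion gives
additional information even for fusion categories.

\begin{corollary}\label{expo}
Let $c<1$. A semisimple pre-Tannakian category admits a fiber functor if it is
generated by objects $X$ such that $\ell(X^{\ot N})\le (N!)^c$ for infinitely
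many $N$. For every $c>1$ and every $p$ this statement is false.
\end{corollary}

The counterexample is the Delannoy category of Harman, Snowden and Snyder
\cite{HSS}. It shows that the bound in (iii) cannot be replaced by $(3N)^N$.
So the exponent is determined exactly, but we do not know whether the logarithm
in (iii) is needed:

\begin{question}
Does $\ell(X^{\ot N})^{1/N}=o(N)$ imply that an object $X$ of a semisimple
pre-Tannakian category has moderate growth?
\end{question}

\subsection{}
We prove that \eqref{new} forces moderate growth, and then apply Theorem
\ref{ceo}. Suppose that $X$ is not of moderate growth. Ostrik's Frobenius
functor gives a $C_p$-equivariant summand $Z\ot M$ of $X^{\ot p}$, where $Z$ is
not of moderate growth and $\dim M$ is prime to $p$. Call a tensor \emph{free}
if its tensor powers satisfy no nontrivial linear relations under permutations
of the legs. We show that a leg $Z$ of a free tensor can be replaced by $p$ legs
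$X$ so that the tensor stays free. Iteration gives a free tensor with $q$ legs
$X$ and $q$ legs $X^*$, and its $n$-th power has $(n!)^{2q-1}$ independent
translates.

The replacement of a leg rests on Proposition \ref{spec}, a fixed point theorem
in the spirit of Smith theory. It reduces the problem to ordinary multilinear
maps, where one only has to count equations.

\section{Preliminaries}

We fix a generator $\sigma$ of $C_p$. An element of a $\kk C_p$-module is a
\emph{norm} if it lies in the image of $1+\sigma+\dots+\sigma^{p-1}$. In this
section $\C$ is a semisimple pre-Tannakian category.

\subsection{Growth}\label{growth}
Let $c_n(X)$ be the dimension of the image of $\kk S_n\to\End(X^{\ot n})$. Let
$\nu(X)\in\{1,2,\dots,\infty\}$ be the least $n$ for which this map has a
kernel; it then has a kernel for all larger $n$ as well. The following facts are
known, cf.\ \cite[Section 4]{CEO1}. The proof of (ii) is Latyshev's \cite{L}.

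\begin{lemma}\label{nu}
(i) $\ell(X)<\nu(X)$.

(ii) $c_n(X)\le\nu(X)^{2n}$.

(iii) $\ell(X_1\ot\dots\ot X_m)\le e\prod_i\nu(X_i)^2$.

(iv) If $\ell(X^{\ot n})^2<n!$ then $\nu(X)\le n$.
\end{lemma}

\begin{proof}
(i) Let $X=Y_1\oplus\dots\oplus Y_l$ with $Y_i$ simple. Distinct elements of
$S_l$ move the nonzero summand $Y_1\ot\dots\ot Y_l$ of $X^{\ot l}$ to distinct
summands. So $c_l(X)=l!$.

(ii) Let $d=\nu(X)<\infty$. The kernel in degree $d$ is an ideal, so it contains
an element in which the identity has coefficient $1$. Suppose that $\tau\in S_n$
has a decreasing subsequence of length $d$. Applying the relation at these $d$
positions, we express the action of $\tau$ through lexicographically smaller
permutations. Hence the image of $\kk S_n$ is spanned by the permutations with
no such subsequence. Each of these is a union of fewer than $d$ increasing
subsequences, and is determined by the resulting colorings of positions and
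values. So there are at most $d^{2n}$ of them.

(iii) Let $l$ be the length in question. Clearly $c_l(X\ot Y)\le c_l(X)c_l(Y)$.
By (i) and (ii) we get $(l/e)^l\le l!\le\prod_i\nu(X_i)^{2l}$.

(iv) This holds since $\dim\End(Y)\le\ell(Y)^2$ for any $Y$.
\end{proof}

By (iii) and (iv), $X$ has moderate growth if and only if $\nu(X)<\infty$.
By (iii), such objects are closed under tensor products and direct sums. They
are obviously closed under duals and direct summands.

\subsection{Frobenius functor}
Let $L_j$ be the indecomposable $\kk C_p$-module of dimension $j\le p$, and let
$\bar L_j$ be its image in $\Ver_p$. The group $C_p$ acts on $X^{\ot p}$ by
rotating the factors. Since $\C$ is semisimple, there is an equivariant decomposition
\begin{equation}\label{dec}
X^{\ot p}=\bigoplus_{j=1}^p Z_j\ot L_j,\qquad Z_j\in\C.
\end{equation}
By \cite[Section 3]{O} there is an additive symmetric monoidal functor
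$\Fr:\C\to\C\bt\Ver_p$ with $\Fr(X)=\bigoplus_{j<p}Z_j\bt\bar L_j$.

\begin{lemma}\label{frob}
Let $d=\max_{j<p}\nu(Z_j)$. If $d<\infty$ then $\nu(X)$ is bounded by a constant
depending only on $p$ and $d$.
\end{lemma}

\begin{proof}
If $Y\neq0$ then $\be$ is a summand of $Y\ot Y^*$, so $\Fr(Y)\ne0$. Thus $\Fr$
does not decrease lengths. The object $\Fr(X)^{\ot n}$ is a sum of at most $p^n$ objects
$$(Z_{j_1}\ot\dots\ot Z_{j_n})\bt(\bar L_{j_1}\ot\dots\ot\bar L_{j_n}),$$
each of length at most $ed^{2n}p^n$ by Lemma \ref{nu} (iii). Hence
$\ell(X^{\ot n})\le e(pd)^{2n}$ for all $n$, and Lemma \ref{nu} (iv) applies.
\end{proof}

\section{Free tensors}

In this section $\D$ is any additive $\kk$-linear rigid symmetric monoidal category.

\subsection{Relations}\label{rel}
Let $U_1,\dots,U_m,U\in\D$. The group $S_n^m$ acts on
$(U_1\ot\dots\ot U_m)^{\ot n}$, with the $i$-th factor permuting the $n$ copies of $U_i$.

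\begin{definition}
A \emph{relation} for $t:U_1\ot\dots\ot U_m\to U$ is a nonzero element
$f\in\kk[S_n^m]$, $n\ge1$, such that $t^{\ot n}f=0$. If $t$ has no relations, we
call it a \emph{free tensor} with \emph{legs} $U_1,\dots,U_m,U^*$.
\end{definition}

For instance, $\id_Z$ is free exactly when $\kk S_n\to\End(Z^{\ot n})$ is
injective for all $n$.

Let $t':U_1\ot\dots\ot U_m\ot U^*\to\be$ correspond to $t$ by duality. The form
$t'^{\ot n}$ is fixed by the diagonal subgroup $S_n\subset S_n^{m+1}$. So $t$ is
free if and only if, for every $n$, the $(n!)^m$ forms $t'^{\ot n}\pi$ with
$\pi\in S_n\backslash S_n^{m+1}$ are linearly independent. In particular,
freeness depends neither on the order of the legs nor on which leg is moved to
the target.

The next lemma concerns ordinary vector spaces. It is an easy case of the
principle that tensors satisfying a fixed equation have bounded strength, and it
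is proved by the method of Bik, Draisma and Eggermont \cite{BDE}.

\begin{lemma}\label{zeros}
Let $V,Y$ be finite dimensional vector spaces over a field $K$, and let
$\theta:V^{\ot m}\to Y$ have a relation in $K[S_n^m]$. Then there are at most
$(n!)^m$ homogeneous polynomials of positive degree on $V$ such that
$\theta(v^{\ot m})=0$ for each of their common zeros $v$.
\end{lemma}

\begin{proof}
We may take $n$ minimal. Multiplying the relation $f=\sum c_\pi\pi$ on the right
by a group element, we arrange that $c_1\ne0$. Let $f_0\ne0$ be the part of $f$
supported on $S_{n-1}^m$. By minimality $h=\theta^{\ot(n-1)}f_0$ is nonzero (for
$n=1$ it is a nonzero scalar). Choose pure tensors $w\in V^{\ot m(n-1)}$ and
$\xi\in(Y^*)^{\ot(n-1)}$ with $\xi(h(w))=1$. Applying $\xi\ot\id_Y$ to the
equality $\theta^{\ot n}f(w\ot v^{\ot m})=0$ gives
$$\theta(v^{\ot m})+\sum_{\pi\notin S_{n-1}^m}c_\pi P_\pi(v)Q_\pi(v)=0.$$
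Here $P_\pi(v)\in K$ comes from the first $n-1$ copies of $\theta$, and
$Q_\pi(v)\in Y$ from the last one. The polynomial $P_\pi$ is homogeneous of
degree $\#\{i:\pi_i(n)\neq n\}>0$.
\end{proof}

\subsection{Specialization}
Let $W$ be a finite dimensional $\kk C_p$-module and let $T(W)$ be its tensor
algebra. By an \emph{ideal} of $T(W)$, or of a quotient of it, we mean a graded
two-sided ideal whose component of degree $n$ is preserved by $S_n$ for all $n$.
An ideal is \emph{stable} if it is also preserved by $C_p$. Let $E\neq0$ be a
subspace of $W^{C_p}$ with basis $e_1,\dots,e_d$, and put
$$\delta=\sum_{\tau\in S_d}\mathrm{sgn}(\tau)\,e_{\tau(1)}\ot\dots\ot e_{\tau(d)}.$$
A change of basis multiplies $\delta$ by a nonzero scalar.

\begin{proposition}\label{spec}
Assume that $\kk$ is uncountable. Let $I\subset T(W)$ be a stable ideal such
that no power of $\delta$ is a norm in $T(W)/I$. Then there is a linear map
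$\theta:W\to Y$ to a finite dimensional space such that $\theta\sigma=\theta$,
the restriction $\theta|_E$ is injective, and $\theta^{\ot n}(I_n)=0$ for all $n$.
\end{proposition}

Step 2 below combines Martindale's extended centroid \cite{M} with Amitsur's
countability trick. The argument of Step 3 follows O'Sullivan
\cite[Section 3]{OS}, see also \cite[Section 1.2]{CEO3}.

\begin{proof}
By Zorn's lemma we may enlarge $I$ so that it is maximal among the stable ideals
satisfying the hypothesis. Put $A=T(W)/I$. All elements of $A$ below are
homogeneous. Since $yx$ is obtained from $xy$ by a permutation, the ideal $(x)$
generated by $x$ is spanned by permutations of the elements $xa$. For the same
reason $xy=0$ implies $(x)(y)=0$, and $(x)$ is nilpotent if $x$ is.

Call $u\in A$ \emph{good} if $u-\delta^a$ is a norm for some $a\geq1$. The
product of an invariant and a norm is a norm. Hence good elements are invariant
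and closed under multiplication. They are never norms; in particular they are
nonzero. By maximality of $I$, every nonzero stable ideal of $A$ contains a good element.

\smallskip
\emph{Step 1: every nonzero ideal contains a nonzero stable ideal, and $xy\ne0$
for $x,y\ne0$.}

The conjugates of a nilpotent element generate a nilpotent stable ideal, which
cannot contain a good element. So $A$ has no nonzero nilpotent elements.

Let $x\ne0$. Choose a maximal subset $S\subset\mathbb Z/p$ such that
$c=\prod_{i\in S}\sigma^ix\ne0$; it is nonempty. Suppose that $S\neq\mathbb Z/p$.
For $i\ne0$ the set $S\cup(S+i)$ is larger than $S$, so $c\cdot\sigma^ic=0$.
Thus the $p$ ideals $(\sigma^ic)$ annihilate each other. As there are no
nilpotents, their sum is direct. Therefore every invariant of this sum is a
norm. This is impossible, since the sum contains a good element.

Hence $S=\mathbb Z/p$, and the stable ideal $\bigcap_i(\sigma^ix)\subset(x)$ is
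nonzero. It follows that every nonzero ideal contains a good element. So a
product of two nonzero ideals is nonzero.

\smallskip
\emph{Step 2: if $x,y\in A_n$, $y\ne0$ and $xy=yx$, then $x\in\kk y$.}

Consider degree preserving $A$-bimodule maps $\phi:\fa\to A$ which are defined
on some nonzero ideal $\fa$ and commute with all permutations. For $a,b\in\fa$
we have $\phi(a)b=a\phi(b)$, so by Step 1 such a map is zero or injective.
Identify two maps if they agree on a nonzero ideal; they then agree on their
whole common domain. Let $K$ be the set of classes. If $\phi$ and $\psi$ have
domains $\fa$ and $\fb$, then their sum and both their compositions are defined
on the ideal generated by $\fa\fb$, and
\begin{equation}\label{comm}
\phi\psi(ab)=\phi(a)\psi(b)=\psi\phi(ab),\qquad a\in\fa,\ b\in\fb.
\end{equation}
A nonzero $\phi$ has an inverse defined on the ideal $\phi(\fa)$. So $K$ is a
field containing $\kk$, and $C_p$ acts on it by conjugation.

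We claim that $K^{C_p}$ has at most countable dimension over $\kk$. By Step 1,
each $\phi\in K^{C_p}$ is represented by a $C_p$-equivariant map on a nonzero
stable ideal. Choose a good element $u_\phi$ in this ideal, congruent to
$\delta^{a(\phi)}$ modulo norms. It is enough to show that $\phi_1,\dots,\phi_r$
are linearly dependent whenever $a(\phi_i)=a$ for all $i$ and $r>\dim A_{ad}$.

Choose $c_i\in\kk$, not all zero, with $\sum c_i\phi_i(u_{\phi_i})=0$. Suppose
that $\rho=\sum c_i\phi_i\ne0$. Take a good element $v$ in a common stable
domain of the $\phi_i$ and $\rho^{-1}$. Then modulo norms
$$0=v\sum c_i\phi_i(u_{\phi_i})=\sum c_i\phi_i(v)u_{\phi_i}\equiv\rho(v)\delta^a.$$
Multiply by the invariant $\rho^{-1}(v)$. By \eqref{comm}, the good element
$v^2\delta^a$ is a norm. This contradiction proves the claim.

If $\phi\in K^{C_p}$ were transcendental over $\kk$, the uncountably many
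elements $(\phi-\lambda)^{-1}$, $\lambda\in\kk$, would be linearly independent.
Thus $K^{C_p}=\kk$. As $K$ is algebraic over $K^{C_p}$, we get $K=\kk$.

Now let $x,y$ be as in the statement of this step. For an element
$z=\sum\tau_i(ya_i)$ of $(y)$, with $\tau_i$ permutations, put
$z'=\sum\tau_i(xa_i)$. From $xy=yx$ we get $xz=yz'$, so $z'$ depends only on
$z$. The map $z\mapsto z'$ defines an element of $K=\kk$ which sends $y$ to $x$.

\smallskip
\emph{Step 3: $A=T(A_1)$.}

We need to show that the multiplication maps $A_m\ot A_n\to A_{m+n}$ are
injective. Otherwise choose an equality $\sum_{i=1}^ra_ix_i=0$ with
$0\ne a_i\in A_m$ and linearly independent $x_i\in A_n$, where $r\geq1$ is
minimal over all $m,n$. By Step 1, $r\ge2$. We have $\sum a_ix_ix_r=0$, and a
permutation turns this into $\sum a_ix_rx_i=0$. Hence
$$\sum_{i<r}a_i(x_ix_r-x_rx_i)=0.$$
By minimality the commutators are linearly dependent. So a nontrivial
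combination of $x_1,\dots,x_{r-1}$ commutes with $x_r$, contrary to Step 2.

\smallskip
\emph{Step 4.}
Let $\theta$ be the projection of $W$ onto $Y=A_1/(1-\sigma)A_1$. By Step 3,
$\theta^{\ot n}(I_n)=0$. Suppose that $\theta|_E$ is not injective. After a
change of basis, the image $z\in A_1$ of $e_1$ has the form $y-\sigma y$.
Since $\sigma z=z$, the norm of $y^{p-1}$ equals
$$\sum_{i=0}^{p-1}(y-iz)^{p-1}=-(-z)^{p-1}.$$
Thus $z^{p-1}$ is a norm. But $\delta^{p-1}$ is a linear combination of
permutations of the element $z^{p-1}(e_2\cdots e_d)^{p-1}$. So it is a norm as
well, a contradiction.
\end{proof}

\subsection{Replacing a leg}

\begin{proposition}\label{leg}
Let $X,Z\in\D$ and let $M$ be a $\kk C_p$-module of finite dimension prime to
$p$. Assume that $Z\ot M$ is a $C_p$-equivariant direct summand of $X^{\ot p}$,
where $C_p$ acts trivially on $Z$. If there is a free tensor
$$s:Z\ot U_{p+1}\ot\dots\ot U_m\to U,\qquad m\ge p,$$
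then there is a free tensor $X^{\ot p}\ot U_{p+1}\ot\dots\ot U_m\to U$.
\end{proposition}

\begin{proof}
Put $U_1=\dots=U_p=X$. Let $\iota:Z\ot M\to X^{\ot p}$ be the inclusion.
Composing an equivariant retraction of $\iota$ with $s\ot\id_M$, we get an
equivariant morphism
$$t:U_1\ot\dots\ot U_m\to U\ot M,\qquad t\circ(\iota\ot\id)=s\ot\id_M.$$
Write $\id_M=\sum_\lambda\eps_\lambda$ with $\eps_\lambda$ of rank one. Each
$\eps_\lambda t$ may be regarded as a morphism to $U$, and we will show that one
of them is free. Suppose instead that each $\eps_\lambda t$ has a relation
$f_\lambda\in\kk[S_{n_\lambda}^m]$.

Choose a vector space $V$ with a finite basis $\{v_i\}$ such that
$\dim V>\sum_\lambda(n_\lambda!)^m$. Tensor products of the $v_i$ will be called
monomials. Let $\sigma$ act on $V^{\ot m}$ by rotating the first $p$ factors,
and on $\End(M)$ by conjugation. Put
$$W=\End(M)\ot V^{\ot m},\qquad
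E=\id_M\ot\mathrm{span}\{v_i^{\ot p}\}\ot V^{\ot(m-p)}\subset W^{C_p}.$$

\emph{The ideal.} Let
$$H_n=\Hom\bigl((U_1\ot\dots\ot U_m)^{\ot n},(U\ot M)^{\ot n}\bigr),\qquad
B_n=H_n\ot_{\kk[S_n^m]}(V^{\ot m})^{\ot n}.$$
Then $B=\bigoplus B_n$ is an algebra under tensor product. The group $S_n$ acts
on $B_n$ by permuting the factors of $(U\ot M)^{\ot n}$. The diagonal action of
$\sigma$ on the tensor powers normalizes $S_n^m$ and rotates its first $p$
factors. So $h\ot w\mapsto\sigma h\sigma^{-1}\ot\sigma w$ is a well defined
action on $B_n$. Define an algebra homomorphism
$$\beta:T(W)\to B,\qquad \beta(b\ot w)=bt\ot w\quad(b\in\End(M),\ w\in V^{\ot m}).$$
It commutes with $C_p$ and with all $S_n$. Hence $I=\ker\beta$ is a stable
ideal. By construction,
\begin{equation}\label{inI}
\eps_\lambda^{\ot n_\lambda}\ot f_\lambda w\in I
\quad\text{for all }w\in(V^{\ot m})^{\ot n_\lambda}.
\end{equation}

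\emph{No power of $\delta$ is a norm modulo $I$.} Write
$\delta^a=\id_M^{\ot n}\ot x$. Then $x\in(V^{\ot m})^{\ot n}$ is a nonzero
combination of monomials fixed by $\sigma$. Choose one of them which occurs in
$x$, and let $\mu$ be the corresponding coordinate functional. The map
$$B_n\to H_n,\qquad h\ot w\mapsto\sum_{\pi\in S_n^m}\mu(\pi^{-1}w)\,h\pi$$
is well defined and $C_p$-equivariant. It sends $\beta(\delta^a)$ to
$\sum c_\pi t^{\ot n}\pi$, where $c_\pi=\mu(\pi^{-1}x)$. The coefficients
$c_\pi$ are constant on $C_p$-orbits in $S_n^m$, and $c_1\neq0$. Each free orbit
contributes a norm. So if $\delta^a$ is a norm modulo $I$, then
$$\sum_{\pi_1=\dots=\pi_p}c_\pi\,t^{\ot n}\pi$$
is a norm in $H_n$. Composing with the equivariant morphism
$(\iota\ot\id)^{\ot n}$, we see that
$$\sum_{\pi_1=\dots=\pi_p}c_\pi\,
\bigl(s^{\ot n}\circ(\pi_1,\pi_{p+1},\dots,\pi_m)\bigr)\ot\pi_1|_{M^{\ot n}}$$
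is a norm in
$\Hom((Z\ot U_{p+1}\ot\dots\ot U_m)^{\ot n},U^{\ot n})\ot\End(M^{\ot n})$.
Here $C_p$ acts only on the second factor. The translates of $s^{\ot n}$ are
linearly independent, so $c_1\id$ is a norm in $\End(M^{\ot n})$. However norms
have trace zero, while $c_1(\dim M)^n\ne0$.

\emph{Conclusion.} What we have proved about $I$ is preserved by extension of
scalars, and $\D$ will not be used again. So we may replace $\kk$ by an
uncountable algebraically closed extension and take $\theta:W\to Y$ from
Proposition \ref{spec}.

By \eqref{inI}, $f_\lambda$ is a relation for the map
$w\mapsto\theta(\eps_\lambda\ot w)$. Lemma \ref{zeros}, applied to all these
maps, gives fewer than $\dim V$ homogeneous polynomials of positive degree.
They have a common zero $v=\sum\alpha_iv_i\neq0$. Summing over $\lambda$ we get
$\theta(\id_M\ot v^{\ot m})=0$. The difference
$v^{\ot p}-\sum\alpha_i^pv_i^{\ot p}$ is a norm, and $\theta$ kills norms since
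$\theta\sigma=\theta$. Hence $\theta$ kills the nonzero element
$$\id_M\ot\Bigl(\sum\alpha_i^pv_i^{\ot p}\Bigr)\ot v^{\ot(m-p)}\in E.$$
This contradicts the injectivity of $\theta|_E$.
\end{proof}

Define a \emph{Frobenius chain of length $r$} to be a sequence of objects
$X_0,\dots,X_r$ such that, for $1\le i\le r$, the object $X_{i-1}^{\ot p}$ has
an equivariant direct summand $X_i\ot L_{j_i}$ with $j_i<p$.

\begin{corollary}\label{chain}
Let $X_0,\dots,X_r$ be a Frobenius chain in $\D$ such that $\id_{X_r}$ is free,
and let $q=p^r$. Then $\dim\End(X_0^{\ot qn})\ge(n!)^{2q-1}$ for all $n$.
\end{corollary}

\begin{proof}
The objects $X_i^*$ also form a Frobenius chain. We start from the free tensor
$\id_{X_r}$, whose legs are $X_r$ and $X_r^*$. By Proposition \ref{leg} and
Section \ref{rel}, we can replace any leg $X_i$ by $p$ legs $X_{i-1}$, and any
leg $X_i^*$ by $p$ legs $X_{i-1}^*$, using one of the other legs as the target.
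After finitely many steps we have a free tensor with $q$ legs $X_0$ and $q$ legs
$X_0^*$. Its $n$-th power has $(n!)^{2q-1}$ linearly independent translates in
$\Hom(X_0^{\ot qn}\ot X_0^{*\ot qn},\be)\simeq\End(X_0^{\ot qn})$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Equivalence of the conditions}
(ii)$\Rightarrow$(i). Suppose that some $X\in\X$ has $\nu(X)=\infty$. By
\eqref{dec} and Lemma \ref{frob}, for every $r$ there is a Frobenius chain
$X=X_0,\dots,X_r$ with $\nu(X_r)=\infty$. Then Corollary \ref{chain}
contradicts \eqref{new}. So all generators have moderate growth. By Section
\ref{growth} the same holds for all objects of $\C$, and Theorem \ref{ceo} gives (i).

(i)$\Rightarrow$(iii). By Theorem \ref{ceo}, $\ell(X^{\ot N})$ grows at most exponentially.

(iii)$\Rightarrow$(ii). Suppose that \eqref{new} fails for some $X\in\X$ and
all $q,n$. In particular $X\neq0$, so $\ell(X^{\ot N})$ is nondecreasing in $N$.
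For large $N$ let $q$ be the power of $p$ with $\log N\le q<p\log N$, and let
$n=\lfloor N/q\rfloor$. Then
$$\ell(X^{\ot N})\ge\bigl(\dim\End(X^{\ot qn})\bigr)^{1/2}\ge(n/e)^{nq-n/2}.$$
We have $1\le n/e\le N$ and $nq-n/2\ge N-q-N/(2\log N)$. Hence
$$\ell(X^{\ot N})^{1/N}\ge\frac ne\,N^{-q/N}e^{-1/2}
\ge(1-o(1))\frac{N}{e^{3/2}\,p\log N}.$$
Since $e^{3/2}<5$, condition (iii) fails.

\subsection{The uniform bound}
Since $F$ is faithful, Lemma \ref{nu} (i) gives $\ell(F(X))<\nu(F(X))=\nu(X)$.
So it suffices to bound $\nu(X)$ in terms of $p$, $q=p^r$ and $n$.

Suppose that there is no such bound. Then there are semisimple pre-Tannakian
categories $\C^{[a]}$, $a=1,2,\dots$, over algebraically closed fields of
characteristic $p$, and objects $X^{[a]}\in\C^{[a]}$ satisfying \eqref{new},
with $\nu(X^{[a]})\to\infty$. Applying Lemma \ref{frob} $r$ times, we find
Frobenius chains $X^{[a]}=X^{[a]}_0,\dots,X^{[a]}_r$ with
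$\nu(X_r^{[a]})\to\infty$. After passing to a subsequence, the numbers
$j_1,\dots,j_r$ do not depend on $a$.

Let $\D$ be a nonprincipal ultraproduct of the categories $\C^{[a]}$. It is an
additive rigid symmetric monoidal category, linear over the ultraproduct of the
ground fields, which is algebraically closed. Finitely many morphisms of $\D$
are linearly independent if and only if their components are so for almost all
$a$. Thus we obtain a Frobenius chain $X_0,\dots,X_r$ in $\D$ such that
$\id_{X_r}$ is free and $X_0$ satisfies \eqref{new}. This contradicts Corollary
\ref{chain}, and Theorem \ref{main} is proved.

\subsection{Examples and complements}

\subsubsection{}
We prove Corollary \ref{expo}. The first assertion follows from condition (iii).

For the second, take the Delannoy category over $\kk$. It is shown in \cite{HSS}
that this is a semisimple pre-Tannakian category in every characteristic. It is
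generated by the object $X$ of Schwartz functions on the ordered set
$\mathbb R$, and the Schwartz functions on the set of increasing $k$-tuples form
an object of length $3^k$. The power $X^{\ot N}$ is a direct sum of such objects
with $k\le N$, one for each orbit of $\mathrm{Aut}(\mathbb R,<)$ on
$\mathbb R^N$. The number of orbits lies between $N!$ and $N^N$. Therefore
$$N!\le\ell(X^{\ot N})\le(3N)^N.$$
The lower bound rules out a fiber functor. For any $c>1$ the upper bound is
eventually smaller than $(N!)^c$.

\subsubsection{}
Let $X$ be an object of any pre-Tannakian category over $\kk$, with no
assumption on semisimplicity or growth. Following \cite{CEO2}, let $d_N(X)$ be
the number of indecomposable summands of $X^{\ot N}$ with nonzero categorical
dimension, counted with multiplicity. This is the length of $X^{\ot N}$ in the
quotient by negligible morphisms, which is a semisimple pre-Tannakian category,
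see \cite[Section 2.5]{O}. Apply Theorem \ref{main} to its subcategory generated
by $X$. We find that either $d_N(X)$ grows at most exponentially, or
$$d_N(X)>\left(\frac{N}{5p\log N}\right)^N\quad\text{for all large }N.$$

\begin{thebibliography}{CEO3}

\bibitem[BDE]{BDE} A.~Bik, J.~Draisma, R.~Eggermont, \emph{Polynomials and
tensors of bounded strength}, Commun. Contemp. Math. \textbf{21} (2019).

\bibitem[BEO]{BEO} D.~Benson, P.~Etingof, V.~Ostrik, \emph{New incompressible
symmetric tensor categories in positive characteristic}, Duke Math. J.
\textbf{172} (2023).

\bibitem[CEO1]{CEO1} K.~Coulembier, P.~Etingof, V.~Ostrik, \emph{On Frobenius
exact symmetric tensor categories}, with an appendix by A.~Kleshchev, Ann. of
Math. \textbf{197} (2023), 1235--1279.

\bibitem[CEO2]{CEO2} K.~Coulembier, P.~Etingof, V.~Ostrik, \emph{Asymptotic
properties of tensor powers in symmetric tensor categories}, arXiv:2301.09804.

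\bibitem[CEO3]{CEO3} K.~Coulembier, P.~Etingof, V.~Ostrik, \emph{Tensor ideals
of abelian type and quantum groups}, arXiv:2511.08859.

\bibitem[CF]{CF} K.~Coulembier, J.~Flake, \emph{The Benson--Etingof--Ostrik
conjecture for finite tensor categories}, arXiv:2610.04096.

\bibitem[D1]{D1} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J.
\textbf{2} (2002), 227--248.

\bibitem[D2]{D2} P.~Deligne, \emph{La cat\'egorie des repr\'esentations du
groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in:
Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem[HSS]{HSS} N.~Harman, A.~Snowden, N.~Snyder, \emph{The Delannoy
category}, Duke Math. J. \textbf{173} (2024).

\bibitem[L]{L} V.~N.~Latyshev, \emph{On Regev's theorem on identities in a
tensor product of PI-algebras}, Uspekhi Mat. Nauk \textbf{27} (1972).

\bibitem[M]{M} W.~S.~Martindale III, \emph{Prime rings satisfying a generalized
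polynomial identity}, J. Algebra \textbf{12} (1969), 576--584.

\bibitem[O]{O} V.~Ostrik, \emph{On symmetric fusion categories in positive
characteristic}, Selecta Math. \textbf{26} (2020), arXiv:1503.01492.

\bibitem[OA]{OA} OpenAI, \emph{Fiber functors for finite symmetric tensor
categories in positive characteristic}, preprint, 2026.

\bibitem[OS]{OS} P.~O'Sullivan, \emph{Super Tannakian hulls}, arXiv:2012.15703.

\end{thebibliography}

\end{document}
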